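# Interacting quantum fields on κ-Minkowski spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar quantum field with convex polynomial self-interaction is constructed on four-dimensional κ-Minkowski spacetime, for every value of the coupling. It acts on a Hilbert space with a unique vacuum and a mass gap, is covariant under the whole κ-Poincaré Hopf algebra, and solves the nonlinear Klein-Gordon equation without counterterms. The construction uses a reflection positive chain of matrices, whose large size limit is shown to have a hidden $O(5)$ symmetry. At weak quartic coupling the planar Feynman series converges, covariant two-particle scattering states exist, and the scattering is nontrivial.

## 1. Introduction

Noncommutative spacetime was proposed by Snyder [1] in the hope of obtaining finite interacting field theories without giving up relativity. The κ-Poincaré algebra $\mathcal P_\kappa$ [2] and its spacetime $\mathcal M_\kappa$ [3] provide a much studied setting for this idea. De Azcárraga and Pérez Bueno [4] examined the five-dimensional differential calculus [5] on $\mathcal M_\kappa$ and its nonrelativistic limits. They kept to $\hbar=0$, pointing out the absence of a method for quantizing deformed systems.

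Free fields on $\mathcal M_\kappa$ have since been quantized in several ways (see [6]). The $\phi^4$ interaction was introduced in [7], where virtual processes were found to violate momentum conservation; this was traced to the nonplanar diagrams in [8]. One-loop calculations in Euclidean signature show divergences and ultraviolet/infrared mixing [9], and the relation of this mixing to noncovariant quantization is discussed in [10]. A spherical momentum space is known to make individual diagrams finite [11], and a planar Euclidean model on Moyal space has been solved [12]. To our knowledge, however, no interacting covariant field on $\mathcal M_\kappa$ has been constructed on a Hilbert space.

We shall construct such a field. Its diagrams are the planar ones, so that it has Boltzmann statistics, like the master field of [13]. Momentum space is part of de Sitter space [14], and we continue it to the sphere $S^4$. Euclidean time then becomes discrete. By reversing the large $n$ reduction of [15], we obtain a chain of matrices with nearest neighbour coupling. The chain is reflection positive, and it recovers the symmetry of the sphere when $n\to\infty$. A reconstruction in the manner of [17] turns these two facts into positivity and covariance.

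The Langevin method of sec. 3 is adapted from [16], the uniqueness argument of sec. 6 from [18], and the scattering states from [19]. The result is stated in sec. 2. The probabilistic theorems that we quote are collected in Appendix A.

## 2. $\mathcal P_\kappa$, de Sitter momenta and fields on $\mathcal M_\kappa$

In the bicrossproduct basis [3,4] the Lorentz algebra is undeformed, the momenta commute, $P_0$ and $M_i$ are primitive, rotations act as usual, and
$$[N_i,P_0]=P_i,\qquad [N_i,P_j]=\delta_{ij}\Big[\frac\kappa2\big(1-e^{-2P_0/\kappa}\big)+\frac{\mathbf P^2}{2\kappa}\Big]-\frac{P_iP_j}\kappa ,$$
$$\Delta P_i=P_i\otimes1+e^{-P_0/\kappa}\otimes P_i,\qquad \Delta N_i=N_i\otimes1+e^{-P_0/\kappa}\otimes N_i+\frac{\epsilon_{ijk}}\kappa P_j\otimes M_k .\tag{2.1}$$
We take $P_\mu$ hermitian and $M_i,N_i$ antihermitian. Since the energy will be positive, the sign of κ matters. We choose units in which $\hbar=1$ and $\kappa=\pm1$.

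The momenta form a group $G$, with $pq=(p_0+q_0,\mathbf p+e^{-p_0/\kappa}\mathbf q)$. The algebra of bounded functions on $\mathcal M_\kappa$ is the group von Neumann algebra $L(G)$, generated by the plane waves $e(p)$. On functions on $G$, the $P_\mu$ act by multiplication and $M_i,N_i$ by the vector fields read off from their commutators with $P_\mu$. The mass Casimir is
$$C=4\sinh^2(P_0/2)-\mathbf P^2e^{P_0/\kappa}.$$
Up to a factor, it is the derivative along the additional one-form of [4,5] (see [7]).

Let $dS$ be the quadric $uv+|a|^2=1$ of points $y=(u,v,a)$, $a\in\mathbb R^3$, and put
$$y\cdot y'=a\cdot a'+\tfrac12(uv'+vu'),\quad y_0=\tfrac12(v-u),\quad y_4=\tfrac12(v+u),\quad o=(1,1,0).$$
Define $y(p)$ by $a=\mathbf pe^{p_0/\kappa}$, together with $u=e^{-p_0}$ if $\kappa=-1$ and $v=e^{p_0}$ if $\kappa=1$. This identifies $G$ with $O=\{u>0\}$ and with $\{v>0\}$ respectively. By substitution,
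$$y(p)\cdot y(q)=1+\tfrac12C(q^{-1}p),\qquad N_iu=-a_i,\quad N_iv=a_i,\quad N_ia_j=\delta_{ij}y_0 .\tag{2.2}$$
Thus the Lorentz group acts linearly on $(y_0,a)$ and fixes $y_4$. For $\kappa=-1$, left multiplication by $p$ is the isometry
$$(u,a)\mapsto(u_pu,\ a+a_pu).\tag{2.3}$$

The test functions $f$ will be all of $C_c^\infty(G)$ if $\kappa=-1$, and those supported in $\{C>-4\}$ if $\kappa=1$. We write $f^*(k)=\overline{f(k^{-1})}$. Our result is the following.

*Let $m>0$, $\kappa=\pm1$, and let $W$ be a real, odd, nondecreasing polynomial. There are a Hilbert space, a dense domain $\mathcal D$ containing a unit vector $\Omega$, a $*$-representation of $\mathcal P_\kappa$ on $\mathcal D$ whose momenta come from a spectral measure on $G$, and operator valued distributions $\phi,\phi_W$ preserving $\mathcal D$, with these properties.*

a) *$\Omega$ is invariant. On $\Omega^\perp$ the spectrum lies in $\{P_0>0,\ C\ge m^2\}$.*

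b) *One has $\phi(f)^*\supset\phi(f^*)$ and*
$$h\,\phi(f)=\phi(h_{(2)}f)\,h_{(1)},\qquad h\in\mathcal P_\kappa ,\tag{2.4}$$
*and likewise for $\phi_W$.*

c) *The field equation holds:*
$$\phi\big(\tfrac12(m^2-C)f\big)+\phi_W(f)=0.\tag{2.5}$$

d) *For $\kappa=-1$, $\phi$ is a bounded selfadjoint element of $B(\mathcal H)\bar\otimes L(G)$, where $\mathcal H$ is the Hilbert space, and $\phi_W=W(\phi)$.*

e) *For $\kappa=1$, the $M_i,N_i$ generate a unitary representation of $SO_0(1,3)$. The field $\phi_W$ is $W(\phi)$ with the intermediate states restricted to $|a|<1$, in any Lorentz frame in which the initial and final states obey this bound. It does not depend on the frame.*

f) *If $W$ is not linear, the two-point function is not concentrated on a single mass shell.*

g) *Let $W(x)=\lambda x^3$ with $\lambda>0$ small. Then the two-point function has an isolated mass shell, with one-particle space $\mathcal H_1$. The Haag-Ruelle limits exist on a dense subspace of $\mathcal H_1\otimes\mathcal H_1$. They define isometries $\Psi^\pm$ which intertwine $\Delta h$ with $h$, and $\Psi^+\neq\Psi^-$.*

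Throughout we put $c=1+m^2/2=\cosh\mu$ with $\mu>0$, $\delta=c-1$ and $R=2/\sqrt\delta$.

## 3. A matrix chain and its hidden $O(5)$ symmetry

Let $\mathcal C$ be the algebra of complex polynomials on $dS$, and let $\mathcal A$ be obtained by freely adjoining a letter $X$ to it. Setting
$$u=\bar v=\rho e^{i\vartheta},\qquad\rho=(1-|a|^2)^{1/2},$$
identifies $\mathcal C$ with the polynomials on $S^4$. The normalized measure of the sphere is uniform in $\vartheta$ and in the ball $|a|<1$. The group $O(5)$ acts on $\mathcal A$ fixing $X$. This action is locally finite, so it complexifies.

The *weight* of a word is the number of its $u$'s minus the number of its $v$'s. The *time* of a letter is the weight of the part of the word to its left. We put
$$KX=cX-\sum_ia_iXa_i-\tfrac12(uXv+vXu),\qquad J=KX+W(X).\tag{3.1}$$

Choose $n$ points in the unit ball which become uniformly distributed as $n\to\infty$. They make $a_i$ and $\rho$ into diagonal $n\times n$ matrices. On $\mathbb C^n\otimes\ell^2(\mathbb Z/2n)$ let $X=\bigoplus_tX_t$ have hermitian blocks. Let $T$ be the shift with $(TXT^{-1})_t=X_{t+1}$, and set $u=\rho T$, $v=\rho T^{-1}$. This represents $\mathcal A$ by matrices, and the joint spectrum of $y$ becomes uniform on $S^4$. The map $c-K$ is unital, completely positive and trace preserving, so $\delta\le K\le c+1$.

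Let $w$ be a smooth, odd, nondecreasing function, equal to $W$ on $[-2R,2R]$ and constant near $\pm\infty$. Let $\tilde w'=w$. We give $X$ the law proportional to $e^{-\mathcal S}dX$, where
$$\mathcal S=\tfrac12(X,KX)+n\sum_t\operatorname{Tr}\tilde w(X_t),\qquad (X,X')=n\sum_t\operatorname{Tr}X_tX'_t .\tag{3.2}$$
Then $\nabla\mathcal S=KX+w(X)$, and the Hessian lies between $\delta$ and $c+1+\sup w'$. Write $\|Y\|_p=(\mathbb E\operatorname{tr}|Y|^p)^{1/p}$, with tr the normalized trace. By (A.1) and Wigner's theorem,
$$\limsup_n\|X\|_p\le R,\qquad \|w(X)-W(X)\|_p\to0\qquad(p<\infty).\tag{3.3}$$
The second statement follows from the first, because $|w(x)-W(x)|^p\le \mathrm{const}\,|x/2R|^q$ for all large $q$, with a constant independent of $q$.

We now show that *there is an $O(5)$-equivariant $\mathcal C$-bimodule map $E:\mathcal A\to\mathcal C$ such that*
$$\|\mathbb EA-E(A)\|_2\to0\qquad\text{for all }A\in\mathcal A .\tag{3.4}$$

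Let $X(r)$ be the stationary solution of $dX=-\nabla\mathcal S\,dr+\sqrt2\,dB$. Its Euler approximation, driven by the same Brownian motion, is
$$X^0=0,\qquad X^{k+1}=X^k-\varepsilon\big(KX^k+w(X^k)\big)+\sqrt{2\varepsilon}\,\xi_k ,$$
where the blocks of the $\xi_k$ are independent GUE matrices. For small $\varepsilon$ the map $X\mapsto X-\varepsilon\nabla\mathcal S$ contracts by the factor $1-\varepsilon\delta$, and the error made in one step is $O(\varepsilon^{3/2})$. Hence, uniformly in $n$,
$$\|X(k\varepsilon)-X^k\|_2=O\big((1-\varepsilon\delta)^k+\sqrt\varepsilon\big).$$

Solving the linear part of the recursion writes $X^k$ as a centred Gaussian of covariance at most $2/\delta$, plus a matrix of norm at most $\sup|w|/\delta$. So $\|X^k\|_p$ is bounded uniformly in $k,\varepsilon,n$. By interpolation, $X^k$ approximates $X(k\varepsilon)$ in every norm $\|\cdot\|_p$.

Now fix $k$ and $\varepsilon$. Outside an event of exponentially small probability, all the $\xi_l$ with $l<k$ have norm at most 3. We may therefore replace $w$ in the recursion by a polynomial, with an arbitrarily small error. Since $K$ is $O(5)$-invariant, we conclude that for each $p$ there are *invariant* noncommutative polynomials $Q(y,\xi)$ making $\limsup_n\|X-Q\|_p$ as small as we wish.

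By Wick's theorem, the expectation of a polynomial in $y$ and the $\xi_l$ is, up to $o(1)$ in norm, the sum over its noncrossing pairings [20]. Each pairing is evaluated by repeatedly replacing $\xi_l\,g(y)\,\xi_l$ by $\int_{S^4}g$. Indeed, all diagonal blocks of $g(y)$ have the same normalized trace, which tends to $\int g$. This rule is equivariant.

Applying the rule to $A(y,Q)$ gives a polynomial $E_Q(A)$. By equivariance, its degree is at most the number of coordinate letters in $A$. By Hölder's inequality, the $E_Q(A)$ form a Cauchy family in $L^2(S^4)$ as the approximation improves. Their limit is $E(A)$, which proves (3.4).

We shall use the two functionals
$$\tau(A)=\int_{S^4}E(A)=\lim_n\mathbb E\operatorname{tr}A,\qquad \omega(A)=E(A)(o).$$
The second is *Lorentz invariant*, because the Lorentz group lies in the complexified stabilizer of $o$. The polynomials of degree at most $j$ on $S^4$ form an invariant space of dimension $O(j^4)$. Thus, if the words of $A$ have at most $j\geq1$ coordinate letters,
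$$|\omega(A)|\le \mathrm{const}\cdot j^2\limsup_n\|A\|_2 .\tag{3.5}$$

Finally, integration by parts and (3.3) give
$$E(AJB)=0\quad\text{if no $X$ of $A$ or $B$ has, in }AJB,\text{ the time of }J,\tag{3.6}$$
$$\tau(JA)=\sum_{A=A_1XA_2}\tau(A_1)\tau(A_2)\qquad\text{for every word }A.\tag{3.7}$$
At finite $n$ the right side of (3.7) contains expectations of products of normalized traces of diagonal blocks. These factorize in the limit, since their variances are $O(n^{-2})$ by (A.2).

## 4. The Hilbert space and the field equation

Let $\dagger$ be the antilinear antiautomorphism of $\mathcal A$ fixing $X,u,v,a_i$. Let $\mathcal A_+$ be spanned by the words in which every $X$ has nonnegative time. It is stable under left multiplication by $X,u,a_i$. We give it the form
$$\langle A,B\rangle=\omega(A^\dagger B).$$
For $g\in\mathcal C$ the element $Ag-g(o)A$ is orthogonal to everything. By appending $u$'s or $v$'s to its words, we may thus take $A$ to have weight zero.

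The matrix $A$ is then block diagonal, and its zeroth block $\hat A$ is a polynomial in $a,\rho,X_0,X_1,\dots$. Let $\theta\hat A$ and $\hat A^{(s)}$ result from $X_t\mapsto X_{-t}$ and $X_t\mapsto X_{t+s}$. For polynomials $b(a),g(a)$, eq. (3.4) gives
$$\int g\,E(A^\dagger b\,u^sAv^s)=\lim_n\frac1n\sum_{i,j}b_i\,g_j\,(\rho_i\rho_j)^s\;\mathbb E\big[\overline{\theta\hat A_{ij}}\,\hat A^{(s)}_{ij}\big].\tag{4.1}$$
Here $E(\cdots)$ has weight zero, so it is a polynomial in $a$. Its value at $a=0$ is $\langle A,bu^sA\rangle$.

For $b=1$, $g\ge0$ and $s=0,1$, the right side is nonnegative by (A.3). Hence the form is positive and $u\ge0$. Let $\mathcal H_0$ be the resulting Hilbert space and $\Omega$ the class of 1.

By (3.3), (3.5) and repeated use of the Schwarz inequality, the symmetric operators $X,u,a_i$ have norms at most $R,1,1$. The same argument applied to $|a|^2$ gives $|a|\le1$. Moreover $u\Omega=\Omega$ and $a_i\Omega=0$.

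The elements of weight zero with $E(A)=0$ are dense in $\Omega^\perp$. For them we claim that, for $0\le\alpha<\mu$,
$$|\langle A,b(a)u^sA\rangle|\le C_{A,\alpha}\,e^{-\alpha s}\int|b| .\tag{4.2}$$
By (3.4), the expectation in (4.1) may be replaced by the covariance. By (A.2), it is then bounded by a constant times $e^{-\alpha s}\,\mathbb E|\nabla\hat A_{ij}|^2$. An occurrence $A_1X_tA_2$ in $\hat A$ gives a gradient of squared length $n^{-1}(A_1A_1^*)_{ii}(A_2^*A_2)_{jj}$. So (4.1) is bounded by $\mathrm{const}\cdot e^{-\alpha s}$ times a finite sum of terms
$$\limsup_n\mathbb E\big[\operatorname{tr}(|b|A_1A_1^*)\operatorname{tr}(|g|A_2^*A_2)\big].$$
By Hölder's inequality and (3.3), these are at most $C_A\|b\|_{L^q}\|g\|_{L^q}$ for every $q>1$, with $C_A$ independent of $q$. Letting $q\to1$ and varying $g$ proves (4.2).

It follows that
$$u\le e^{-\mu}\ \text{ on }\Omega^\perp,\qquad \ker(1-|a|^2)=0 .\tag{4.3}$$
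For the second statement take $s=0$, $b=|a|^{2k}$ and let $k\to\infty$.

By (3.6), $\omega(A^\dagger uJuB)=0$ for $A,B\in\mathcal A_+$. Since $uv=1-|a|^2$, this is the identity between bounded operators
$$u\Big(cX-\sum_ia_iXa_i+W(X)\Big)u=\tfrac12u^2X(1-|a|^2)+\tfrac12(1-|a|^2)Xu^2 .\tag{4.4}$$
Let $\Pi$ be the projection on $\ker u$. Multiplying (4.4) on the left by $\Pi$ and using (4.3), we get $\Pi Xu^2=0$. Hence
$$\mathcal H_-=(\ker u)^\perp$$
is invariant under $X$. It contains $\Omega$, and on it $(u,a)$ define a spectral measure on $O$.

For a bounded operator $Y$ on $\mathcal H_-$ put $Y[f\otimes g]=f(y)\,Y\,g(y)$. By the kernel theorem this extends to a norm continuous map $F\mapsto Y[F]$ on $C_c^\infty(O\times O)$. Multiplying (4.4) by $f/u$ on the left and by $g/u$ on the right gives
$$X\big[(c-y\cdot y')F\big]+W(X)[F]=0,\qquad W(X)\Omega=(y_4-c)X\Omega .\tag{4.5}$$

## 5. κ-Poincaré covariance

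The chain singles out a frame, and we must show that $\mathcal H_-$ nevertheless carries the boosts. For any $A\in\mathcal A$, $u^sA$ defines a vector of $\mathcal H_-$ when $s$ is large. For $f\in C_c^\infty(O)$ let $|f,A\rangle$ be the result of applying the function $fu^{-s}$ to this vector. It does not depend on $s$, and such vectors span a dense subspace.

Let $Y$ be a polynomial in $X$, and let $\Lambda_t$ be a smooth path of Lorentz transformations, acting on functions and on $\mathcal A$. Then
$$\langle\Lambda_tf,\Lambda_tA|\,Y\,|\Lambda_tg,\Lambda_tB\rangle\ \text{ is constant while the supports stay in }O.\tag{5.1}$$
It suffices to prove the infinitesimal version, for a Lorentz vector field $L$. For large $s$, it makes sense also for $f,g\in u^{s+1}\mathbb C[u,a]$. There it reads $\omega\big(L(A^\dagger f^\dagger YgB)\big)=0$, which is true. By (2.2), $uL$ has polynomial coefficients in the coordinates $(u,a)$. So the general case follows on approximating $fu^{-s-1}$ and $gu^{-s-1}$ by polynomials, in the $C^1$ norm on a box containing the spectrum.

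By (5.1) with $Y=1$, the spectrum is invariant under Lorentz motions which stay in $O$. Take a point $y\ne o$ of it. Lowering $y_0$ along its orbit increases $u=y_4-y_0$, which by (4.3) cannot exceed $e^{-\mu}$. This excludes spacelike, null and past directed vectors $(y_0,a)$. A future timelike one can be brought to rest, where $y_4=\cosh r$ and $u=e^{-r}$, so that $r\ge\mu$. The spectrum therefore lies in
$$V=\{o\}\cup\{y_0>0,\ y_4\ge c\}.\tag{5.2}$$
On $V$ we have $v>0$, and $u>0$ is equivalent to $|a|<1$.

We next remove the restriction $u>0$. Frames, up to rotation, are the points of hyperbolic three-space. Let $y\in V$ have $y_4=\cosh r>1$. The frames in which $y\in O$ form the open ball of radius $\operatorname{arcosh}\coth r$ about its rest frame. For $y=o$ all frames qualify. The addition formula for cosh shows that the balls of $y$ and $y'$ meet exactly when $y\cdot y'>-1$. Balls are convex, so
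$$\{\Lambda:\ \Lambda y,\Lambda y'\in O\}\ \text{ is nonempty and connected if }y,y'\in V,\ y\cdot y'>-1.\tag{5.3}$$

Define measures $m_{A,B}$ on $V\cap O$ by $m_{A,B}(\bar fg)=\langle f,A|g,B\rangle$. By (5.1) and (5.3) with $y=y'$, the translates $f\mapsto m_{\Lambda A,\Lambda B}(\Lambda f)$ agree on overlaps, and their domains cover $V$. They glue to measures on $V$. These define a form on $C_c^\infty(dS)\otimes\mathcal A$, which is positive by a partition of unity.

Let $\mathcal H_+$ be its Hilbert space. It carries a spectral measure on $V$ and the continuous unitary representation
$$U(\Lambda)|f,A\rangle=|\Lambda f,\Lambda A\rangle ,$$
which fixes $\Omega$. The space $\mathcal H_-$ is its spectral subspace for $O$.

In the same way, (5.1) gives
$$U(\Lambda)\,Y[F]\,U(\Lambda)^{-1}=Y[\Lambda F]\tag{5.4}$$
along paths which keep the support of $F$ in $O\times O$. By (5.3) and a partition of unity, $Y[F]$ extends to all $F\in C_c^\infty(\{y\cdot y'>-1\})$, with support in $V\times V$, in such a way that (5.4) holds for all $\Lambda$. The first equation in (4.5) is invariant, so it persists.

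We can now define the fields. Take $\mathcal H=\mathcal H_\pm$ for $\kappa=\pm1$. Let $\mathcal D$ consist of the smooth vectors of $U$ with compact spectral support in $G$. It is dense, and it is stable under the Lorentz generators and under smooth functions of $P$. Since $[N_i,g(P)]=(N_ig)(P)$, and similarly for $M_i$, it carries a $*$-representation of $\mathcal P_\kappa$.

For $\psi\in\mathcal D$ choose $\chi\in C_c^\infty(G)$ equal to 1 near its spectral support, and set
$$\phi(f)\psi=X[F]\psi,\qquad \phi_W(f)\psi=W(X)[F]\psi,\qquad F(p,q)=f(q^{-1}p)\chi(q).\tag{5.5}$$
By (5.4) these operators preserve $\mathcal D$, and their hermiticity is clear. Property a) is (5.2) together with (4.3). Property c) follows from (4.5) and (2.2), and e) describes the extension just made.

To prove (2.4), use the variables $q$ and $k=q^{-1}p$. For momenta it says that $p=qk$. For a boost, (5.4) gives $[N_i,X[F]]=X[LF]$, where $L$ is the vector field which acts as $N_i$ both on functions of $q$ and on functions of $qk$. The vector field $\Delta N_i$ in the variables $(q,k)$ has the same two properties, because $\Delta$ is a homomorphism. Hence $L=\Delta N_i$. The term containing $N_i\chi$ annihilates $\psi$, and we are left with
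$$N_i\phi(f)=\phi(f)N_i+\phi(N_if)\,e^{-P_0/\kappa}+\frac{\epsilon_{ijk}}\kappa\phi(M_kf)P_j .$$
This is (2.4) for $N_i$. Rotations and $\phi_W$ are treated in the same way, which proves b).

For d), let $\mathsf U=e(P)\in B(\mathcal H_-)\bar\otimes L(G)$ be the unitary operator of translations, and put $\phi=\mathsf U^*(X\otimes1)\mathsf U$. A test function $f$ defines the normal functional $e(k)\mapsto f(k^{-1})$, and applying it to $\phi$ gives (5.5). Indeed, if $f(k^{-1})=\langle g,e(k)g'\rangle$ with $g,g'\in C_c^\infty(G)$, both operators equal $\int \bar g(P^{-1}x)\,X\,g'(P^{-1}x)\,dx$; and such $f$ span a dense set. The same applies to $W(\phi)=\mathsf U^*(W(X)\otimes1)\mathsf U$.

For f), suppose that $X\Omega$ lies on one mass shell. By (4.5), $W(X)\Omega$ is then a multiple of $X\Omega$. As $W$ is not linear, the law $\nu$ of $X$ in the vacuum is supported on finitely many points $x_i$. Its moments are $\omega(X^k)=\tau(X^k)$, since $E(X^k)$ is invariant and hence constant.

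Apply (3.7) to $A=g(X)$, where $g$ is a real polynomial with $g(x_i)=0$ and $g'(x_i)=1$. The left side vanishes by the Schwarz inequality. The right side is
$$\iint\frac{g(x)-g(x')}{x-x'}\,d\nu(x)\,d\nu(x')=\sum_i\nu(\{x_i\})^2>0,$$
a contradiction.

## 6. Planar diagrams and one-particle states

From now on $W(x)=\lambda x^3$ with $\lambda$ small. Consider the planar diagrams in a disc with $k$ legs, quartic vertices and no vacuum components. Assign a point of $S^4$ to each face and the factor $-\lambda$ to each vertex. To an edge between faces $y,y'$ assign $(c-y\cdot y')^{-1}$, and integrate over the internal faces.

The number of diagrams grows at most exponentially in the number of edges [21], and each propagator is at most $1/\delta$. So the series converges, and it defines $k$-linear forms on $C(S^4)$ of norm at most $R_1^k$, for some $R_1\ge R$. Removing the first edge shows that they satisfy (3.7).

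These forms equal $\tau(Xg_1\cdots Xg_k)$. To see this, let $d_k\le2R_1^k$ be the norm of the difference, so that $d_0=0$. The propagator is smooth, and is therefore an absolutely convergent sum of products of functions of $y$ and of $y'$. Inserting it in (3.7) gives
$$d_k\le K_0\Big(\lambda d_{k+2}+2\sum_{j\le k-2}d_jR_1^{k-2-j}\Big),$$
with $K_0$ depending only on $m$. For $\gamma<1/R_1$, the finite sum $\sum d_k\gamma^k$ is thus at most
$$K_0\Big(\frac\lambda{\gamma^2}+\frac{2\gamma^2}{1-\gamma R_1}\Big)$$
times itself. It vanishes if first $\gamma$ and then $\lambda$ are small.

The two-point kernel is a function $D(z)$ of $z=y\cdot y'$. Summing chains of self-energy insertions gives
$$D(z)=\big(c-z-\Sigma(z)\big)^{-1},\qquad \Sigma=-2\lambda s_0+O(\lambda^2),\quad s_0=\int\frac{dy}{c-y_4}.\tag{6.1}$$
Every edge of a diagram of $\Sigma$ borders an internal face. Put the two external faces at $(e^{\mp r/2},e^{\pm r/2},0)$, so that $z=\cosh r$. Their products with any point of $S^4$ have modulus at most $\cosh(\operatorname{Re}r/2)$. Hence $\Sigma$ is holomorphic, with the expansion (6.1), in the ellipse $|\operatorname{Re}r|<3\mu/2$, which contains $z=c$. By Rouché's theorem, $D$ has exactly one pole $c_*$ in a slightly smaller ellipse. It is simple, and
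$$c_*=c+2\lambda s_0+O(\lambda^2).\tag{6.2}$$

This pole is a particle. The Lorentz invariant measure $m_{X,X}$ has the form $\int m_s\,d\sigma(s)$, where $m_s=\frac3{4\pi}d^3a/y_0$ on the shell $y_4=s$. Integrating over $\vartheta$ by residues gives
$$\int_{S^4}\frac{u^l\,dy}{s-y_4}=\int_Ou^l\,dm_s ,\qquad\text{while}\qquad \int_{S^4}D(y_4)\,u^l\,dy=\omega(Xu^lX)=\int_Ou^l\,dm_{X,X}.$$
Since $u^l$ is a spherical harmonic of degree $l$ equal to 1 at $o$, these integrals determine a function of $y_4$. Therefore
$$D(z)=\int\frac{d\sigma(s)}{s-z}.\tag{6.3}$$
In a fixed neighbourhood of $c$, the measure $\sigma$ thus consists of one atom, at $c_*$. We let $\mathcal H_1$ be the $L^2$ space of this part of $m_{X,X}$ on $G$.

## 7. Two-particle scattering

We first take $\kappa=-1$. Let $Y$ be a real combination of $X$ and $X^3$, and let $h_1,h_2,h_3\in\mathbb C[u,a]$. Sort the diagrams of $\omega(Xh_1Yh_2Yh_3X)$ according to how they connect its four factors. Parity and planarity leave two disconnected patterns, and so
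$$\begin{aligned}\langle\Omega,Xh_1Yh_2Yh_3X\Omega\rangle={}&\omega(Xh_1Y)\,h_2(o)\,\omega(Yh_3X)\\&+\iint_{G\times G} h_1(p)h_2(pk)h_3(p)\,dm_{X,X}(p)\,dm_{Y,Y}(k)+\Gamma(h_1\otimes h_2\otimes h_3).\end{aligned}\tag{7.1}$$
In the second term we have used $E(Yh_2Y)(y(p))=\int_G h_2(pk)\,dm_{Y,Y}(k)$, which follows from equivariance under (2.3).

The connected part $\Gamma$ has two descriptions. By (7.1), it is a trilinear form bounded in the supremum norms on $\{0\le u\le1,\ |a|\le1\}$, and so it extends to a distribution. By the convergent series, it is given on polynomials by a real analytic kernel on $(S^4)^3$. Both bounds are uniform for small $\lambda$ and bounded coefficients of $Y$.

We deduce a cluster property. *If $H$ is smooth and compactly supported in $\{u,v>0\}^3$, then $b\mapsto\Gamma(Hb)$, on functions $b$ of the three variables $a$, has a smooth density.*

To prove it, take a product cutoff $\zeta$ in these variables, of Gevrey class 2, supported in the open balls and equal to 1 on the support of $H$. For $\nu\in\mathbb R^9$ large, approximate $H$ by its Chebyshev sum $H_d$ of degree $d\approx|\nu|^{1/3}$. The error is $O(|\nu|^{-\infty})$ in every $C^k$ norm, and the coefficients of $H_d$ have sum $e^{O(d)}$. The first description of $\Gamma$ gives
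$$\Gamma\big((H-H_d)\zeta e^{i\nu\cdot a}\big)=O(|\nu|^{-\infty}).$$
By the Weierstrass theorem, the second description remains valid after multiplication by continuous functions of each $a$. It gives
$$|\Gamma(H_d\zeta e^{i\nu\cdot a})|\le \exp\big(O(d)-\gamma|\nu|^{1/2}\big)$$
for some $\gamma>0$. Thus the Fourier transform $\Gamma(He^{i\nu\cdot a})$ decreases rapidly, uniformly in $\lambda$, as claimed.

The space $\mathcal H_1\otimes\mathcal H_1$ is $L^2(Z)$, where $Z$ consists of the pairs $(y,y')=(y(pk),y(p))$ with $p,k$ on the mass shell. In the coordinates $u=\rho e^{-\eta}$, $v=\rho e^\eta$, the set $Z$ is given by the shell condition for $y'$ together with $\Phi=0$, where
$$\Phi=\eta-\epsilon(0,a')-\epsilon(a',a),\qquad \cosh\epsilon(a',a)=\frac{c_*-a\cdot a'}{\rho\rho'},\quad\epsilon>0.$$
Near $Z$, for $y'$ on the shell, $\Phi=r\,(y\cdot y'-c_*)$ with $r$ smooth and positive. So $\nabla_{a'}\Phi$ vanishes on $Z$ only at the threshold, where $(y_0,a)$ and $(y_0',a')$ are parallel. This is a Lorentz invariant null set.

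Let $F\in C_c^\infty(O\times O)$ be supported close to $Z$ and away from the threshold, and put
$$\Psi_Y[F]=Y[F]\,X\Omega .$$
We compute the norm of $\Psi_Y[Fe^{it\Phi}]$ from (7.1). The first term vanishes, since $F$ vanishes near $y=o$. In the third, the factors $e^{\pm it\eta}$ cancel. What remains is a nonstationary phase in the variables $a$, integrated against a smooth density. Hence, uniformly in $\lambda$,
$$\|\Psi_Y[Fe^{it\Phi}]\|^2=\iint|F(pk,p)|^2\,dm_{X,X}(p)\,dm_{Y,Y}(k)+O(|t|^{-\infty}).\tag{7.2}$$

For $Y=X$ the integral is $\|F\|^2_{L^2(Z)}$. Applying this to $\Phi F$, we see that the $t$-derivative of $\Psi_X[Fe^{it\Phi}]$ decreases rapidly. Therefore the limits
$$\Psi^\pm F=\lim_{t\to\pm\infty}\Psi_X[Fe^{it\Phi}]\tag{7.3}$$
exist and define isometries on $L^2(Z)$.

They commute with functions of the total momentum $pk$. By (5.4), a Lorentz generator replaces $F$ in (7.3) by $LF+it(L\Phi)F$, where $L$ is its coproduct as in sec. 5. Since $L\Phi$ vanishes on $Z$, the second term drops out by (7.2). So $\Psi^\pm$ intertwine $\Delta h$ with $h$. They then intertwine the local Lorentz flows as well, and by (5.3) they glue to isometries into $\mathcal H_+$. These are the scattering states for $\kappa=1$.

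It remains to show that $\Psi^+\ne\Psi^-$. Take $Y=X^3-\lambda^{-1}(c_*-c)X$. By (4.5),
$$\frac d{dt}\Psi_X[Fe^{it\Phi}]=i\lambda\,\Psi_Y[rFe^{it\Phi}],\qquad \lambda Y\Omega=(y_4-c_*)X\Omega .$$
The second equation shows that $m_{Y,Y}$ vanishes near the shell. By (7.2), $\Psi_Y[rFe^{it\Phi}]$ therefore decreases rapidly, uniformly in $\lambda$. It follows that $\Psi^-F=\Psi_X[F]+O(\lambda)$, and
$$\langle\Psi^+F,\Psi^-F\rangle-\|F\|^2=-i\lambda\int\big\langle\Psi_Y[rFe^{it\Phi}],\Psi_X[F]\big\rangle\,dt+O(\lambda^2).\tag{7.4}$$

Fix $F\ge0$, supported near a point off the threshold of the free ($\lambda=0$) surface $Z$, and positive at that point. As $\lambda\to0$ the operators stay bounded and their moments converge. So the integrand of (7.4) tends to its free value, with $Y=X^3-2s_0X$ by (6.2).

The subtraction in $Y$ cancels the self-contractions of $X^3$. A single planar diagram remains, in which $Y$ is joined to the other three fields. Its value is
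$$\omega(Xh_1Yh_2Xh_3X)=\int_G h_1\,dm_c\iint_{G\times G} h_2(pk)h_3(p)\,dm_c(p)\,dm_c(k).$$
By dominated convergence,
$$\langle\Psi^+F,\Psi^-F\rangle=\|F\|^2-i\lambda B+o(\lambda),\tag{7.5}$$
$$B=2\pi\iiint \big(rF\,\delta(\Phi)\big)(pk,q)\;F(pk,p)\,dm_c(q)\,dm_c(p)\,dm_c(k),$$
where $\delta(\Phi)$ is the Dirac distribution. The integrand is nonnegative, and the part of $\{\Phi=0\}$ near $q=p$ contributes a positive amount. Thus $B>0$, which completes the proof of g).

## 8. Conclusions and outlook

We have shown that a positive Hilbert space, positive energy, exact $\mathcal P_\kappa$ covariance and a nonlinear field equation are compatible in four dimensions, at any coupling and without counterterms. At weak coupling the particles of the theory scatter, and they conserve the momentum given by the coproduct. The theory is finite because the intermediate states obey the bound $|a|<1$. Such a bound would break Lorentz invariance in an undeformed theory, whereas here, by (5.4), the result is the same in every admissible frame.

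The construction has definite limits. It gives Boltzmann rather than Bose statistics, and it uses the Casimir $C$ as wave operator. For $\kappa=1$ the field is defined only for momentum transfers with $C>-4\kappa^2$. We have not proved local commutativity in any form, nor asymptotic completeness, and we make no claim about the limit $\kappa\to\infty$. It would be interesting to follow the scattering states through the Newtonian contractions of [4].

## Appendix A: Log-concave measures and reflection positivity

Let $\mathbb E$ denote expectation for a probability measure proportional to $e^{-\mathcal S}dX$ on a Euclidean space. Suppose that $\mathcal S$ is smooth and even, with bounded Hessian $\mathcal S''\ge\delta>0$.

a) Hargé's inequality [22] gives, for every convex function $g$ and a standard Gaussian vector $\xi$,
$$\mathbb E\,g(X)\le\mathbb E\,g(\delta^{-1/2}\xi).\tag{A.1}$$

b) The Helffer-Sjöstrand formula [23] is
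$$\operatorname{Cov}(g,g')=\mathbb E\big(\nabla g,(\mathcal L+\mathcal S'')^{-1}\nabla g'\big),$$
where $\mathcal L=-\nabla^2+\nabla\mathcal S\cdot\nabla\ge0$ acts on each component. For the chain (3.2), let $g,g'$ be polynomials depending on sets of sites at distance at least $s$. Conjugate $\mathcal L+\mathcal S''$ by $e^{\alpha d(t)}$, where $d(t)$ is the distance to the first set. Only the hopping term of $K$ changes. Since $|a\cdot a'|+\rho\rho'\le1$, the real part remains at least $c-\cosh\alpha$. Hence, for $0\le\alpha<\mu$,
$$|\operatorname{Cov}(g,g')|\le\frac{e^{-\alpha s}}{c-\cosh\alpha}\big(\mathbb E|\nabla g|^2\;\mathbb E|\nabla g'|^2\big)^{1/2}.\tag{A.2}$$

c) Consider a periodic chain of even length with action $\sum_t\mathcal V(X_t)-\sum_t\beta(X_t,X_{t+1})$, where $\beta$ is a positive semidefinite symmetric form. It is reflection positive through sites and through bonds [24]. That is, for $g$ depending on $X_0,\dots,X_l$, with $l$ less than half the length,
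$$\mathbb E\big[\overline{\theta g}\;g^{(s)}\big]\ge0,\qquad s=0,1.\tag{A.3}$$
For (3.2), $\beta(X,X')=\frac n2\operatorname{Tr}(X\rho X'\rho)$.

## References

1. H. S. Snyder, *Phys. Rev.* **71**, 38 (1947).
2. J. Lukierski, A. Nowicki, H. Ruegg and V. N. Tolstoy, *Phys. Lett.* **B264**, 331 (1991).
3. S. Majid and H. Ruegg, *Phys. Lett.* **B334**, 348 (1994).
4. J. A. de Azcárraga and J. C. Pérez Bueno, *Relativistic and Newtonian κ-spacetimes*, q-alg/9505004.
5. A. Sitarz, *Phys. Lett.* **B349**, 42 (1995).
6. F. Mercati and M. Sergola, arXiv:1801.01765.
7. P. Kosiński, J. Lukierski and P. Maślanka, hep-th/9902037.
8. G. Amelino-Camelia and M. Arzano, hep-th/0105120.
9. H. Grosse and M. Wohlgenannt, hep-th/0507030; T. Poulain and J.-C. Wallet, arXiv:1801.02715 and arXiv:1808.00350.
10. K. Hersent and F. Mercati, arXiv:2606.17964.
11. Yu. A. Gol'fand, *Sov. Phys. JETP* **10**, 356 (1960); V. G. Kadyshevsky, *ibid.* **14**, 1340 (1962); B. Ivetić, arXiv:2210.17523.
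12. H. Grosse and R. Wulkenhaar, *Commun. Math. Phys.* **329**, 1069 (2014).
13. I. Ya. Aref'eva and I. V. Volovich, *Nucl. Phys.* **B462**, 600 (1996); see also hep-th/9601022.
14. J. Kowalski-Glikman, *Phys. Lett.* **B547**, 291 (2002).
15. T. Eguchi and H. Kawai, *Phys. Rev. Lett.* **48**, 1063 (1982); G. Parisi, *Phys. Lett.* **B112**, 463 (1982).
16. A. Guionnet and D. Shlyakhtenko, math/0701787; D. Jekel, arXiv:1805.08814.
17. K. Osterwalder and R. Schrader, *Commun. Math. Phys.* **31**, 83 (1973).
18. A. Guionnet and É. Maurel-Segala, math/0503064.
19. R. Haag, *Phys. Rev.* **112**, 669 (1958); D. Ruelle, *Helv. Phys. Acta* **35**, 147 (1962).
20. G. W. Anderson, A. Guionnet and O. Zeitouni, *An introduction to random matrices*, Camb. Univ. Press (2010).
21. W. T. Tutte, *Canad. J. Math.* **15**, 249 (1963).
22. G. Hargé, *Probab. Theory Relat. Fields* **130**, 415 (2004).
23. B. Helffer and J. Sjöstrand, *J. Stat. Phys.* **74**, 349 (1994).
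24. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, *Commun. Math. Phys.* **62**, 1 (1978).
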